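\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{open}{Open Problem}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\pp}{\mathbf{p}}
\newcounter{ctrclaim}[section]
\newcommand{\clm}[1]{\medskip\refstepcounter{ctrclaim}\noindent{\em Claim \thectrclaim. #1}\\}

\title{Partitioning Connected Graphs into Degenerate Subgraphs in Optimal Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $G\neq K_{k+1}$ be a connected graph with $n$ vertices and maximum degree $k\geq 3$.
Bonamy et al.\ [JGT, 2021] partitioned~$G$ into an independent set and a $(k-2)$-degenerate graph in $O(kn^2)$ time, and Corsini et al.\ [EJC, 2023] reduced this to time linear in the number of edges.
We give a deterministic algorithm that runs in $O(n+k^2)$ time, and so in general reads only a small part of~$G$.
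More generally, if $p_1+\cdots+p_s=k-s$, $s\geq 2$ and $r=k-1-\max_i p_i$, we partition~$G$ into subgraphs that are $p_1$-, \ldots, $p_s$-degenerate in $O(rn+k^2)$ time.
We prove that this is optimal for every choice of the~$p_i$, even for randomized algorithms, and that connectivity cannot be dropped.
We also show that any partial partition can be turned, in linear time, into a complete one in which no class is smaller.
This is an algorithmic version of a theorem of Matamala [JGT, 2007] that retains control of the class sizes.
\end{abstract}

\section{Introduction}\label{s-intro}

A graph is {\em $p$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most~$p$.
A colouring is a partition into $0$-degenerate subgraphs, so partitions into subgraphs of prescribed degeneracy form a natural extension of colouring.
Throughout the paper we use integers $k\geq 3$ and $s\geq 2$ and a sequence $\pp=(p_1,\ldots,p_s)$ of non-negative integers with $p_1+\cdots+p_s=k-s$.
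We let~$p_s$ be a largest term, and we put
\[
r=k-1-p_s=\sum_{i<s}(p_i+1).
\]
A {\em $\pp$-partition} of a graph~$G$ is a partition of its vertex set into possibly empty {\em classes} $V_1,\ldots,V_s$ such that each $G[V_i]$ is $p_i$-degenerate.
For $\pp=(0,\ldots,0)$ this is a $k$-colouring, and $r=k-1$.
For $\pp=(0,k-2)$ it is a partition $(A,B)$ into an independent set and a $(k-2)$-degenerate graph, and $r=1$.
Bonamy, Dabrowski, Feghali, Johnson and Paulusma~\cite{BDFJP} call the latter a {\em $k$-degenerate decomposition}, and they use it to find paths between colourings.

A $k$-regular graph on~$n$ vertices has $kn/2$ edges, while a partition is described by only~$n$ labels.
An algorithm that is linear in the number of edges therefore need not be the fastest possible.

\medskip
\noindent
{\bf Research Question.}
We assume that graphs are stored as adjacency arrays, so that the degree of a vertex and its $i$th neighbour can be read in constant time.

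\medskip
\noindent
{\em How much time is needed, in terms of~$n$, $k$ and~$\pp$, to find a $\pp$-partition of a connected $n$-vertex graph of maximum degree~$k$?}

\subsection{Known Existence Results}

The following extension of Brooks' Theorem is due to Borodin and to Bollob\'as and Manvel.
It was extended further, to variable degeneracy, by Borodin, Kostochka and Toft~\cite{BKT}.

\begin{theorem}[\cite{BM,Bo}]
Every connected graph of maximum degree~$k$ other than~$K_{k+1}$ has a $\pp$-partition.
\end{theorem}

Building on work of Catlin~\cite{Ca}, Matamala showed that one class may be taken as large as possible; see~\cite{SS} for an extension to more classes and to hypergraphs.

\begin{theorem}[\cite{Ma}]\label{t-ma}
If $s=2$ and $i\in\{1,2\}$, then every connected graph of maximum degree~$k$ other than~$K_{k+1}$ has a $\pp$-partition in which~$V_i$ induces a $p_i$-degenerate subgraph of maximum order.
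\end{theorem}

For proper colourings, it is known that a partial colouring of such a graph can be replaced by a complete one without shrinking any colour class; see Kostochka and Nakprasit~\cite{KN} and Bernshteyn and Conley~\cite{BC}.

\subsection{Known Algorithmic Results}

\noindent
{\bf Linear Time.}
The main theorem of~\cite{BDFJP} finds a $k$-degenerate decomposition in $O(kn^2)$ time, and in $O(n)$ time when $k=3$.
Its authors asked for an algorithmic version of Theorem~\ref{t-ma}.
Abu-Khzam, Feghali and Heggernes~\cite{AFH} obtained linear time when every~$p_i$ is at most~$1$.
The best bound known so far is due to Corsini et al.

\begin{theorem}[\cite{CDFGLT}]\label{t-linear-known}
A $\pp$-partition of a connected graph $G\neq K_{k+1}$ with $n$ vertices, $m$ edges and maximum degree~$k$ can be found in $O(n+m)$ time.
\end{theorem}

Gon\c{c}alves, Picasarri-Arrieta and Reinald~\cite{GPR} extended this to variable degeneracy and to digraphs.
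These results give no guarantee on the class sizes.

\medskip
\noindent
{\bf Sublinear Time.}
Assadi, Chen and Khanna~\cite{ACK} gave a randomized $\widetilde O(n^{3/2})$-time algorithm for $(k+1)$-colouring, in a model that also allows adjacency tests.
In contrast, Assadi, Kumar and Mittal~\cite{AKM} proved that $k$-colouring cannot be done with $o(kn)$ queries.
We are not aware of an earlier sublinear algorithm for $\pp$-partitions.

\subsection{Our Results}

We answer the research question up to a constant factor: the time needed is
\[
\Theta(rn+k^2).
\]
In particular, a $k$-degenerate decomposition of a connected graph can be found in $O(n+k^2)$ time, which is $O(n)$ whenever $k\leq\sqrt n$.
On $k$-regular graphs, the algorithms of~\cite{BDFJP} and~\cite{CDFGLT} take $O(kn^2)$ and $O(kn)$ time, respectively.

In Section~\ref{s-linear} we strengthen Theorem~\ref{t-linear-known}.
Given disjoint sets $W_1,\ldots,W_s$ such that each $G[W_i]$ is $p_i$-degenerate, we find in linear time a $\pp$-partition with $|V_i|\geq|W_i|$ for every~$i$.
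This implies Theorem~\ref{t-ma}.
Finding a maximum independent set is NP-hard, so a guarantee relative to given sets is the natural algorithmic form of that theorem.

In Section~\ref{s-sub} we give the deterministic $O(rn+k^2)$-time algorithm.
It can also ensure that $|V_i|\geq|W_i|$ for all $i<s$, in additional time $O(k)$ per given vertex.
In Section~\ref{s-lower} we prove the matching lower bound, for every~$\pp$ and every~$n$ divisible by $2(k+1)$.
We also show that disconnected graphs require $\Omega(kn)$ time for every~$\pp$.
Section~\ref{s-future} contains two open problems.

Our proofs are self-contained, but they use some known ideas.
Shifting an uncoloured vertex around a cycle is a standard device for Brooks-type theorems (see, for example,~\cite{BKT,KN,Ma}).
The closure operation of Section~\ref{s-sub} is a form of bootstrap percolation, for which small contagious sets are known to exist~\cite{ABW,Re}.
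Hiding a switch of two edges between two cliques, as we do in Section~\ref{s-lower}, is the idea behind the lower bound of~\cite{AKM}.

\section{Linear Time with Prescribed Class Sizes}\label{s-linear}

For use in Section~\ref{s-sub}, we allow the constraint on the last class to vary from vertex to vertex, as in~\cite{BKT}.
Let~$H$ be a connected graph, and let~$g$ assign to each vertex a non-negative integer such that
\begin{equation}\label{e-valid}
r+g(v)\geq\deg_H(v)\qquad\text{for all }v\in V(H).
\end{equation}
Put $f_i(v)=p_i+1$ for $i<s$ and $f_s(v)=g(v)$, so that $\sum_i f_i(v)=r+g(v)$.
A {\em partial $g$-partition} consists of disjoint classes $X_1,\ldots,X_s\subseteq V(H)$, where each~$X_i$ has an order in which every vertex~$v$ has fewer than $f_i(v)$ earlier neighbours.
For $i<s$ this just says that $H[X_i]$ is $p_i$-degenerate.
A vertex in no class is a {\em hole}, and a {\em $g$-partition} is a partial $g$-partition without holes.

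We call a vertex~$\ell$ an {\em exit} if one of the following holds:
\begin{enumerate}[(E1)]
\item $r+g(\ell)>\deg_H(\ell)$;
\item $H-\ell$ is connected, $\deg_H(\ell)\geq 3$, $g(\ell)\geq 1$, and~$\ell$ has two non-adjacent neighbours.
\end{enumerate}

\begin{lemma}\label{l-shift}
Given $H$, $g$, an exit~$\ell$ and a partial $g$-partition $(X_1,\ldots,X_s)$, we can find a $g$-partition $(X'_1,\ldots,X'_s)$ with $|X'_i|\geq|X_i|$ for all~$i$ in $O(|V(H)|+|E(H)|)$ time.
\end{lemma}

\begin{proof}
If a hole~$v$ has fewer than $f_i(v)$ neighbours in~$X_i$ for some~$i$, we can {\em fill} it by adding it to~$X_i$.
Otherwise~$v$ is {\em stuck}.
By~\eqref{e-valid}, a stuck hole~$v$ satisfies $r+g(v)=\deg_H(v)$, is adjacent to no hole, and has exactly $f_i(v)$ neighbours in each~$X_i$.
We can then {\em shift} the hole to any neighbour~$u$: if $u\in X_i$, we replace~$u$ by~$v$ in~$X_i$.
This is allowed because~$v$ has $f_i(v)-1$ neighbours in $X_i\setminus\{u\}$.
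Neither operation makes a class smaller.
Each takes $O(\deg_H(v)+1)$ time, because if $s>\deg_H(v)+1$, then one of the first $\deg_H(v)+1$ classes can receive~$v$.

Take a spanning tree rooted at~$\ell$ and visit the other vertices, children before parents.
If the visited vertex is a hole, fill it if possible and otherwise shift the hole to its parent.
Afterwards only~$\ell$ can be a hole.
We are done unless~$\ell$ is a stuck hole, in which case (E1) fails and so (E2) holds.
From now on there is a single hole.
We describe a sequence of shifts, and we stop as soon as the hole can be filled.
Suppose for a contradiction that it stays stuck throughout.

Take a shortest path in $H-\ell$ between two non-adjacent neighbours of~$\ell$.
If some vertex of this path is not adjacent to~$\ell$, then a subpath forms with~$\ell$ an induced cycle of length at least~$4$.
Otherwise the first three vertices of the path form with~$\ell$ a $4$-cycle with exactly one chord.
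Let~$C$ be the cycle obtained and let~$L$ be its length.
When the hole is at a vertex~$v$ of~$C$, we call the path $C-v$ {\em uniform} if it lies in one class.
We call it {\em alternating} if~$L$ is odd and the path alternates between two classes.

\clm{\label{c-turn}Suppose that the hole is at $v\in V(C)$ and stays stuck during $2L$ shifts around~$C$. Then $C-v$ is uniform or alternating. In the second case, every~$L$ shifts interchange the two classes on $C-v$.}
Write $C=v_0v_1\cdots v_{L-1}$ with $v_0=v$ and indices modulo~$L$.
Let~$c_j$ be the initial class of~$v_j$ for $1\leq j\leq L-1$, and extend $(c_j)$ to all integers with period $L-1$.
By induction, after~$t$ shifts the hole is at~$v_t$ and~$v_{t+j}$ is in class~$c_{t+j}$ for $1\leq j\leq L-1$.
At this moment~$v_{t-1}$ and~$v_{t+1}$ are in classes~$c_t$ and~$c_{t+1}$.
After $t+L$ shifts the hole is again at~$v_t$, and these two vertices are in classes~$c_{t+1}$ and~$c_{t+2}$.
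Nothing has changed outside~$C$, and at both moments~$v_t$ has exactly $f_i(v_t)$ neighbours in each~$X_i$.
Hence $c_t=c_{t+2}$ whenever $0\leq t<L$ and~$v_t$ is not an end of a chord.

If~$C$ has no chord, then $(c_j)$ has periods~$2$ and $L-1$.
So it is constant, or $L-1$ is even and it alternates.
If~$C$ has a chord, then $L=4$ and $c_t=c_{t+2}=c_{t+4}$ for some~$t$.
As $(c_j)$ has period~$3$, it is constant.
Finally, after~$L$ shifts~$v_j$ is in class $c_{j+L}=c_{j+1}$.
This proves Claim~\ref{c-turn}.

\medskip
\noindent
Make $2L$ shifts around~$C$, starting from~$\ell$.
The hole returns to~$\ell$, and $C-\ell$ is uniform or alternating.
We now choose a neighbour~$x$ of~$\ell$ outside~$C$.
In the uniform case, we use that the stuck hole~$\ell$ has neighbours in both~$X_1$ and~$X_s$, and we take~$x$ in a class different from that of $C-\ell$.
In the alternating case~$C$ is induced and $\deg_H(\ell)\geq 3$, and we take any neighbour outside~$C$.
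Let $x\in X_j$.
Let~$P$ be a path in $H-\ell$ from~$x$ to a vertex~$z$ of~$C$, with no other vertex on~$C$.
In the alternating case, choose a neighbour $y\neq z$ of~$\ell$ on~$C$.
If~$X_j$ meets~$C$ in this case, we make~$L$ more shifts around~$C$, if necessary, so that $y\in X_j$.

Shift the hole from~$\ell$ to~$x$ and then along~$P$ to~$z$.
On~$C$, the only effects are that~$\ell$ joins~$X_j$ and~$z$ becomes the hole.
In the uniform case, $C-z$ now has one vertex in~$X_j$ and $L-2\geq 2$ vertices in another class.
In the alternating case $L\geq 5$, so $C-z$ still meets both of the original classes.
Moreover, it either meets a third class or contains the adjacent vertices $\ell,y\in X_j$.
In all cases $C-z$ is neither uniform nor alternating.
A further $2L$ shifts around~$C$ now contradict Claim~\ref{c-turn}.

The tree, the two non-adjacent neighbours, $C$ and~$P$ can be found in linear time, and each vertex is processed a bounded number of times.\qed
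\end{proof}

\begin{theorem}\label{t-size}
Let $G\neq K_{k+1}$ be a connected graph with $n$ vertices, $m$ edges and maximum degree~$k$.
Given disjoint sets $W_1,\ldots,W_s$ such that each $G[W_i]$ is $p_i$-degenerate, a $\pp$-partition with $|V_i|\geq|W_i|$ for all~$i$ can be found in $O(n+m)$ time.
\end{theorem}

\begin{proof}
Let $H=G$ and let $g(v)=p_s+1$ for all~$v$, so that $r+g(v)=k$.
A vertex of degree less than~$k$ satisfies (E1).
If there is none, let~$\ell$ be a leaf of a spanning tree.
Its neighbours do not form a clique, since $G\neq K_{k+1}$, so~$\ell$ satisfies (E2).
Now apply Lemma~\ref{l-shift}.\qed
\end{proof}

\section{Sublinear Time for Connected Graphs}\label{s-sub}

We now prove our main result.
Its hypotheses are promises about the input, which the algorithm does not check.

\begin{theorem}\label{t-main}
Let $G\neq K_{k+1}$ be a connected graph with $n$ vertices and maximum degree~$k$.
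Let $W_1,\ldots,W_{s-1}$ be given disjoint sets, possibly empty, such that each $G[W_i]$ is $p_i$-degenerate, and let~$W$ be their union.
Then a $\pp$-partition with $|V_i|\geq|W_i|$ for all $i<s$ can be found deterministically in $O(rn+k^2+k|W|)$ time.
The term~$k^2$ can be omitted if~$G$ is not $k$-regular.
\end{theorem}

\begin{proof}
If $k<4r$, then Theorem~\ref{t-size} takes $O(kn)=O(rn)$ time, so assume that $k\geq 4r$.
Put $V=V(G)$ and $q=p_s$, so that $k=q+r+1$.
We write $N[v]=N(v)\cup\{v\}$ and $N[X]=\bigcup_{v\in X}N[v]$.
Two vertices~$u$ and~$v$ are {\em twins} if $N[u]=N[v]$; in particular, a vertex is its own twin.

The {\em closure} $\cl(X)$ of $X\subseteq V$ is obtained from~$X$ by repeatedly adding a vertex with at most~$q$ neighbours outside the current set.
It is the smallest superset~$Y$ of~$X$ such that $G-Y$ has no vertex of degree at most~$q$.
We use three immediate consequences.
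\begin{itemize}
\item If $X'\subseteq\cl(X)$, then $\cl(X')\subseteq\cl(X)$.
\item A vertex lies in $\cl(X)$ if it has degree at most~$q$ or has $r+1$ neighbours in $\cl(X)$.
\item If $\cl(X)=V$, then $G-X$ is $q$-degenerate.
\end{itemize}
We will build the classes $V_1,\ldots,V_{s-1}$, which are initially empty, so that their union~$A$ finally has closure~$V$.
Only the vertices of a few small sets, called {\em cores}, are partitioned with Lemma~\ref{l-shift}.
Most other vertices are shown to lie in the closure by a few of their edges.
Certain sets that might be cliques, called {\em pods}, are set aside, and connectivity will take care of them at the end.

\medskip
\noindent
{\bf Our Algorithm.}
Vertices get {\em marked} and are never unmarked.
Initially we mark the vertices outside~$W$ of degree at most~$q$, and we give every vertex a counter with value~$0$.
We then work in rounds, for as long as some unmarked vertex lies in no pod.
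In a given round, $D$ denotes the set of vertices marked before the round began, and~$K$ denotes the core of the round, which is initially empty.
We let~$Z$ be the union of the cores of the earlier rounds.
A vertex is {\em loose} if it has degree less than~$k$ or has a neighbour in~$D$.

To {\em examine} an unmarked vertex $v\in W$, we mark it and add it to~$K$.
To examine an unmarked vertex $v\notin W$, we scan its array until we have seen $r+1$ marked neighbours or the array is exhausted.
If we have seen at most~$r$ marked neighbours, we add~$v$ to~$K$.
In either case we mark~$v$.
We then increase by~$1$ the counter of each unmarked vertex outside~$W$ seen in the scan, and we mark those whose counter reaches $r+1$.

A round consists of the following four steps.

\begin{enumerate}[\bf Step 1.]
\item
Choose an unmarked vertex~$x$ in no pod; if no vertex is marked yet, choose~$x$ of minimum degree.
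If~$x$ is loose, examine it, and end the round if~$K$ is still empty.

If~$x$ is not loose, look for a neighbour~$y$ that is not a twin of~$x$, as follows.
If~$x$ has a neighbour in a pod, take it as~$y$.
Otherwise search for~$y$ in a set~$T$ consisting of~$x$, any~$r$ neighbours of~$x$ and all neighbours of~$x$ in~$W$; if no vertex is marked yet, use $T=N[x]$ instead.
If~$y$ is found, mark~$x$ and~$y$ and add them to~$K$.
If not, declare $N[x]$ to be a pod with {\em centre}~$T$ and end the round.

\item
While some vertex of $N[K]$ is unmarked, examine it.

\item
If~$K$ contains a loose vertex, call it~$z$ and go to Step~4.
Otherwise let~$\ell$ be the vertex most recently added to~$K$.
\begin{enumerate}[(a)]
\item
Suppose that some $w\in N(\ell)\setminus K$ has no neighbour in $K\setminus\{\ell\}$.
Add~$w$ to~$K$ and run Step~2.
If this run adds nothing to~$K$, put $z=w$ and go to Step~4.
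Otherwise repeat Step~3.
\item
Suppose that there is no such~$w$.
Choose a neighbour $y'\in K$ of~$\ell$ that is not a twin of~$\ell$, and a vertex $u\in N[\ell]\setminus N[y']$.
Choose~$r$ neighbours of~$\ell$ other than~$u$ and~$y'$.
Add these and~$u$ to~$K$, unless already present.
Run Step~2, put $z=\ell$ and go to Step~4.
\end{enumerate}

\item
For $v\in K$, let $\out(v)$ be the number of neighbours of~$v$ outside $K\cup D$, and let $g(v)=\max\{0,q+1-\out(v)\}$.
If~$z$ was chosen in Step~3(a), redefine $g(z)=1$.
Apply Lemma~\ref{l-shift} to $H=G[K]$, the exit~$z$ and the partial $g$-partition $(W_1\cap K,\ldots,W_{s-1}\cap K,\emptyset)$.
Let $(X_1,\ldots,X_s)$ be the result, and add~$X_i$ to~$V_i$ for each $i<s$.
\end{enumerate}

\noindent
After the last round, let~$D$ be the set of all marked vertices and let~$Z$ be the union of all cores.
For each pod, with centre~$T$, we distribute $\min\{r,|T\setminus D|\}$ vertices of $T\setminus D$ among $V_1,\ldots,V_{s-1}$.
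We do this so that each~$V_i$ receives at most $p_i+1$ of them, including all of $W_i\cap(T\setminus D)$.
This is possible, as~$T$ is a clique and hence $|W_i\cap T|\leq p_i+1$.
Finally, we put $V_s=V\setminus A$.

\medskip
\noindent
{\bf Correctness.}
We first record four properties of the rounds.
\begin{enumerate}[(P1)]
\item Every vertex of~$K$ is marked and lies outside~$D$. Each vertex added to~$K$, except the first, has a neighbour already in~$K$.
\item After every run of Step~2 all of $N[K]$ is marked. Consequently $N[Z]\subseteq D$.
\item Every marked vertex of~$W$ lies in $Z\cup K$.
\item Every marked vertex lies in $\cl(D\cup K)$.
\end{enumerate}
Properties (P2) and (P3) follow directly from the rules.
For (P1), note that the vertices added in Step~3 are neighbours of~$\ell$.
They are marked by (P2), and they lie outside~$D$ because~$\ell$ is not loose.
For (P4), note that a vertex marked during the round either joins~$K$ or has $r+1$ neighbours that were marked before it.

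\clm{\label{c-pods}The pods are pairwise disjoint, and the vertex~$y$ found in Step~1 is not a twin of~$x$. When the rounds end, $D\neq\emptyset$.}
We declare $N[x]$ a pod only if it meets no earlier pod.
If~$x$ lies in no pod but its neighbour~$y$ lies in a pod $N[x']$, then $x'\in N[y]\setminus N[x]$, so~$y$ is not a twin of~$x$.
Finally, suppose that a round starts with no vertex marked.
If~$x$ is loose, it gets marked.
Otherwise~$G$ is $k$-regular and $T=N[x]$.
As~$G$ is connected and is not~$K_{k+1}$, some vertex of~$T$ is not a twin of~$x$, so again~$x$ gets marked.
This proves Claim~\ref{c-pods}.

\clm{\label{c-exit}Step~3 can be carried out, $g$ satisfies~\eqref{e-valid}, and~$z$ is an exit.}
The graph $H=G[K]$ is connected by (P1).
Before any redefinition of~$g$, we have
\[
r+g(v)\geq k-\out(v)\geq\deg_H(v),
\]
and the second inequality is strict when~$v$ is loose.
So a loose vertex satisfies (E1).
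If~$z$ is chosen in Step~3(a), then $\deg_H(z)=1<r+g(z)$, and again (E1) holds.

Now suppose that we reach Step~3(b).
Then~$K$ has no loose vertex, so it contains the non-twins~$x$ and~$y$ from Step~1.
Hence not every vertex of~$K$ is a twin of~$\ell$.
As $G[K]$ is connected, some $y'\in K$ that is not a twin of~$\ell$ is adjacent to a twin of~$\ell$, and therefore to~$\ell$.
Both~$y'$ and~$\ell$ have degree~$k$, so~$u$ exists, and~$u$ and~$y'$ are non-adjacent neighbours of~$\ell$.
In the final core~$\ell$ has at least $r+2\geq 3$ neighbours, so $\out(\ell)\leq q-1$ and $g(\ell)\geq 1$.

It remains to show that $H-\ell$ is connected.
When Step~3(b) begins, $G[K]-\ell$ is connected by (P1).
Each neighbour of~$\ell$ that we add has a neighbour in $K\setminus\{\ell\}$, since Step~3(a) did not apply.
Each vertex added in the subsequent run of Step~2 was unmarked when that run began.
By (P2) it is not adjacent to~$\ell$, so it too has a neighbour in $K\setminus\{\ell\}$ when it is added.
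Thus (E2) holds.
This proves Claim~\ref{c-exit}.

\clm{\label{c-inv}Between rounds, we have $A\subseteq Z$ and $D\subseteq\cl(A)$. Moreover, for each $i<s$, the graph $G[V_i]$ is $p_i$-degenerate and $|V_i|\geq|W_i\cap Z|$.}
This holds initially, and by (P4) it is preserved by a round whose core is empty.
Consider any other round.
By (P1) and (P2), the sets~$K$ and~$Z$ are disjoint and no edge joins them.
So Lemma~\ref{l-shift} preserves the statements about the~$V_i$.

Let~$Y$ be the closure of the new set~$A$.
It contains~$D$ and $X_1,\ldots,X_{s-1}$.
By (P4), it suffices to show that it contains~$X_s$.
Take an order of~$X_s$ in which each~$v$ has fewer than $g(v)$ earlier neighbours, and go through it backwards.
If~$z$ was chosen in Step~3(a), we skip~$z$.
In that case $g(z)=1$, so if $z\in X_s$, then~$z$ precedes any neighbour it has in~$X_s$.
When we reach a vertex~$v$, each of its neighbours not yet known to be in~$Y$ therefore precedes~$v$ or lies outside $K\cup D$.
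As $g(v)\geq 1$, there are at most $g(v)-1+\out(v)=q$ of these, so $v\in Y$.
Finally, if~$z$ was chosen in Step~3(a), then it was already marked when the core was $K\setminus\{z\}$.
By (P4), $z\in\cl(D\cup(K\setminus\{z\}))\subseteq Y$.
This proves Claim~\ref{c-inv}.

\clm{\label{c-out}The output is a $\pp$-partition with $|V_i|\geq|W_i|$ for all $i<s$.}
A vertex added to~$A$ after the last round is unmarked, so it has no neighbour in~$Z$ by (P2).
All its neighbours lie in its own pod.
Hence $G[V_i]$ only gains components with at most $p_i+1$ vertices, and it remains $p_i$-degenerate.
By (P3), each vertex of $W_i\setminus Z$ is unmarked and so lies in a pod.
It lies in the centre of that pod, and so it was added to~$V_i$.
Thus $|V_i|\geq|W_i|$.

It remains to prove that $Y=\cl(A)$ equals~$V$.
We know that $D\subseteq Y$.
Call a pod {\em bad} if it is not contained in~$Y$, and let~$U$ be a bad pod with centre~$T$.
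Recall that $|T|\geq r+1$ and that $N[t]=U$ for every $t\in T$.
Then $T\not\subseteq Y$, as otherwise every vertex of $U\setminus T$ would have $r+1$ neighbours in~$Y$.
Choose $t\in T\setminus Y$.
Since $t\notin A\cup D$, exactly~$r$ vertices of $T\setminus D$ were added to~$A$.
Since~$t$ has at most~$r$ neighbours in~$Y$, these are the only vertices of~$U$ in~$Y$.
In particular $U\cap D=\emptyset$.

Let~$R$ be the union of the bad pods, and suppose that $R\neq\emptyset$.
Every vertex is marked or lies in a pod, so $V\setminus R\subseteq Y$.
Also $V\setminus R$ contains~$D$, which is non-empty by Claim~\ref{c-pods}.
As~$G$ is connected, some vertex~$u$ of a bad pod~$U$ has a neighbour outside~$R$.
Then~$u$ is not in the centre of~$U$, so $u\notin Y$.
But~$u$ is adjacent to~$r$ vertices of $U\cap Y$ and to a vertex of $V\setminus R$, so $u\in Y$, a contradiction.
Hence there is no bad pod and $Y=V$.
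This proves Claim~\ref{c-out}.

\medskip
\noindent
{\bf Runtime analysis.}
Each vertex is examined at most once, and each scan sees at most $r+1$ marked vertices.
A vertex outside~$W$ is seen at most $r+1$ times while unmarked, and a vertex of~$W$ is seen at most~$k$ times.
So unmarked vertices are seen at most $(r+1)n+k|W|$ times in total, and all examinations together take $O(rn+k|W|)$ time.

The start vertices~$x$ are found in a single pass over~$V$.
We test whether~$x$ is loose by scanning up to its first marked neighbour.
If $x\notin W$ is loose, this costs no more than examining it; otherwise it costs $O(k)$.
Call a round {\em tight} if its start vertex~$x$ is not loose.
In a tight round $N[x]$ either becomes a pod or changes from entirely unmarked to entirely marked.
So each vertex lies in $N[x]$ for at most two tight rounds, and there are at most $2n/(k+1)$ such rounds.
Two vertices can be tested for being twins in $O(k)$ time.
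Hence Step~1 of a tight round takes $O(k(r+|W\cap N[x]|))$ time, which sums to $O(rn+k|W|)$.
The one exception is the round with $T=N[x]$ and no vertex marked.
It takes $O(k^2)$ time and occurs only if~$G$ is $k$-regular.

We next bound the total size of the cores.
If a vertex outside~$W$ joins a core when it is examined, then it has degree at least $q+1=k-r$, so its scan sees at least $k-2r\geq k/2$ unmarked vertices.
Hence examinations add $O(rn/k+|W|)$ vertices to cores.
Apart from examinations, Step~1 adds at most two vertices per tight round.
Each use of Step~3(a) adds one vertex, which we charge to~$\ell$.
The vertex~$\ell$ was added in Step~1 or Step~2, and it is charged only once.
Step~3(b) adds at most $r+1$ vertices, and it occurs only in tight rounds, at most once in each.
So the cores have $O(rn/k+|W|)$ vertices in total.

When a vertex joins a core, we read its array, test whether it is loose and queue its neighbours for Step~2.
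We also update, for each of its neighbours, the number of neighbours in $Z\cup K$.
For a vertex outside~$D$ this is its number of neighbours in~$K$, by (P2), so the test in Step~3(a) takes $O(k)$ time.
Steps~3(b) and~4 take $O(k|K|)$ time.
All of this costs $O(k)$ per core vertex, and so $O(rn+k|W|)$ in total.
The final treatment of the pods takes $O(n)$ time.\qed
\end{proof}

Taking $\pp=(0,k-2)$ gives our improvement of the main theorem of~\cite{BDFJP}.

\begin{corollary}
Let $G\neq K_{k+1}$ be a connected graph with $n$ vertices and maximum degree $k\geq 3$.
A $k$-degenerate decomposition $(A,B)$ of~$G$ can be found in $O(n+k^2)$ time.
Given an independent set~$I$, one with $|A|\geq|I|$ can be found in $O(n+k^2+k|I|)$ time.
\end{corollary}

\section{Lower Bounds}\label{s-lower}

A {\em query} reads the degree of a vertex or one entry of an adjacency array.
We consider randomized algorithms that make at most~$Q$ queries and, on every input from a given class, output a $\pp$-partition with probability at least~$2/3$.

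\begin{theorem}\label{t-lower}
Let $n=2h(k+1)$ for some integer $h\geq 1$.
For every~$\pp$, the following hold.
\begin{enumerate}[(i)]
\item For connected $k$-regular graphs on~$n$ vertices, $Q\geq\max\{k^2/6,\,rn/600\}$.
\item For $k$-regular graphs on~$n$ vertices with no component isomorphic to~$K_{k+1}$, $Q\geq kn/400$.
\end{enumerate}
\end{theorem}

A {\em block} is a set of $k+1$ vertices labelled $0,\ldots,k$.
It contains $M=\binom{k+1}{2}$ pairs.
A {\em ring} is built from at least two disjoint blocks $U_1,U_2,\ldots$, each inducing a clique.
We delete one edge $u_jv_j$ from each~$U_j$ and add the edges $v_ju_{j+1}$, with indices taken cyclically.
A ring is connected and $k$-regular.

We need two lemmas.

\begin{lemma}\label{l-block}
Consider a $\pp$-partition of a graph~$G$.
\begin{enumerate}[(a)]
\item If a block~$U$ induces a clique minus an edge~$uv$, then exactly one index~$i$ satisfies $|V_i\cap U|\geq p_i+2$. For this index, $|V_i\cap U|=p_i+2$ and $u,v\in V_i$.
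\item If~$G$ is a ring, then this index is less than~$s$ for some block~$U$. The set $V_i\cap U$ then contains at most $5M/16$ pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Such an index exists because $\sum_i(p_i+1)=k$.
Any $p_i+2$ vertices of $V_i\cap U$ include both~$u$ and~$v$, as they do not form a clique.
This gives~(a).
If the index were~$s$ for every block of a ring, then $G[V_s]$ would be $(p_s+1)$-regular, which is impossible.
For $i<s$ we have $2(p_i+1)\leq p_i+p_s+2\leq k$, so $|V_i\cap U|\leq k/2+1$.
Hence $V_i\cap U$ contains at most $k(k+2)/8\leq 5M/16$ pairs.\qed
\end{proof}

In the next lemma, $h$ {\em secrets} are chosen independently and uniformly from a set of size~$M'$.
A {\em probe} asks whether the $j$th secret equals a specified element, and it is a {\em hit} if the answer is yes.
For a number $0<b\leq M'$, we call the index~$j$ {\em open} if it receives at most $b/10$ probes and no hit.

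\begin{lemma}\label{l-probe}
If a deterministic algorithm makes at most $hb/100$ probes, then with probability at least~$4/5$ at least $2h/5$ indices are open when it stops.
Conditional on all the answers, the secrets with open indices are independent, and each is uniform on the elements not probed for it.
\end{lemma}

\begin{proof}
At most $h/10$ indices receive more than $b/10$ probes.
Fix~$j$ and all the other secrets.
Until the first hit on~$j$, the probes on~$j$ follow a fixed sequence.
So one of the first $\lfloor b/10\rfloor$ of them is a hit with probability at most $b/(10M')\leq 1/10$.
By Markov's inequality, with probability at least~$4/5$ this happens for fewer than $h/2$ indices.
This proves the first statement.
The second holds because a sequence of answers imposes a separate condition on each secret.\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{t-lower}.}
We use three random inputs.
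In each case we may fix the random bits of the algorithm, by averaging, so that it is deterministic and still succeeds with probability at least~$2/3$.
Each input is obtained from a fixed $k$-regular graph by replacing some edges.
A new neighbour is always stored in the array position of the neighbour that it replaces.

\medskip
\noindent
{\bf The bound $k^2/6$.}
Take a ring with $2h$ blocks, choosing the ordered pairs $(u_j,v_j)$ independently and uniformly.
Consider the {\em default run}, in which up to~$Q$ queries are answered as in the disjoint union of the $2h$ cliques.
The actual run differs from it only if one of these queries reads the position of a deleted edge.
This has probability at most $Q/M$.
If the default run has an output that is valid for some ring, then Lemma~\ref{l-block} gives a fixed block and a fixed set of at most $5M/16$ pairs in it.
That output is valid only if this set contains the deleted pair of the block.
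Hence $2/3\leq Q/M+5/16$, and so $Q>M/3>k^2/6$.

\medskip
\noindent
{\bf The bound $rn/600$.}
If $hr<5k$, then $rn<20M$, and the bound follows from $Q>M/3$.
So let $hr\geq 5k$, which implies $h>5$.
Take a fixed ring on blocks $U'_1,\ldots,U'_h$ in which every deleted pair has labels $\{0,1\}$.
Add disjoint cliques on blocks $U_1,\ldots,U_h$.
For each~$j$, choose as the $j$th secret a pair of labels $\{a,a'\}\neq\{0,1\}$.
Delete the corresponding edge from both~$U_j$ and~$U'_j$.
Then join the two vertices of these blocks labelled~$a$, and likewise the two labelled~$a'$.
The resulting graph is connected and $k$-regular, and each query can be answered with at most one probe.

Let $b=rk/2$ and $M'=M-1$.
Any~$r$ vertices of a block lie in $rk-\binom r2\geq b+1$ pairs, since $r\leq k-1$.
In particular $b\leq M'$.
Suppose that $Q\leq hb/100$, and condition on the answers, which determine the output.
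By Lemma~\ref{l-block}(a), the output can be valid only if, for each~$j$, it singles out a set $V_i\cap U_j$ that contains the deleted pair and has at most $p_s+2=k+1-r$ vertices.
At least~$r$ vertices of~$U_j$ lie outside this set, so the output rules out at least~$b$ values of the $j$th secret.
If~$j$ is open, the secret takes one of these values with probability at least $0.9b/M'\geq 0.45r/k$.
By Lemma~\ref{l-probe}, the probability of success is at most
\[
\frac15+\exp\Bigl(-\frac{2h}{5}\cdot\frac{0.45r}{k}\Bigr)\leq\frac15+e^{-0.9}<\frac23,
\]
a contradiction.
Hence $Q>hrk/200$.
As $hk\geq 3n/8$, this gives $Q>rn/600$ and completes the proof of~(i).

\medskip
\noindent
{\bf The bound $kn/400$.}
Start with disjoint cliques on all of $U_1,U'_1,\ldots,U_h,U'_h$, allow all~$M$ pairs as secrets, and replace edges as above.
Each $U_j\cup U'_j$ is now a component and a ring with two blocks.
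Suppose that $Q\leq hM/100$, and apply Lemma~\ref{l-probe} with $b=M'=M$.
With probability at least~$4/5$ some index~$j$ is open.
Condition on the answers.
By Lemma~\ref{l-block}, the output is valid for at most $5M/16$ values of the $j$th secret, which is uniform on at least $9M/10$ values.
So the probability of success is at most $1/5+25/72<2/3$, a contradiction.
Hence $Q>hM/100=kn/400$, which proves~(ii).\qed

\section{Future Work}\label{s-future}

Theorems~\ref{t-main} and~\ref{t-lower} determine the complexity of finding a $\pp$-partition of a connected graph up to a constant factor.
They do not do so when class sizes are prescribed, as we have not shown that the term $k|W|$ is needed.

\begin{open}
Given a connected graph $G\neq K_{k+1}$ of maximum degree~$k$ and an independent set~$I$, can a $k$-degenerate decomposition $(A,B)$ with $|A|\geq|I|$ be found in $O(n+k^2)$ time?
\end{open}

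Our lower bounds are proved for adjacency arrays.
The algorithm of~\cite{ACK} also tests whether two given vertices are adjacent.

\begin{open}
Does Theorem~\ref{t-lower} remain true, up to constant factors, if adjacency tests are allowed as queries?
\end{open}

\end{document}
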